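# Gaussian fluctuations of Wigner eigenvector overlaps by rotating two rows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benigni and Cipolloni proved that the overlaps $\langle u_i,Au_j\rangle$ of bulk eigenvectors of a Wigner matrix have jointly Gaussian fluctuations. We give a short proof whose only random matrix inputs are the classical local semicircle law and the classical norm bound. It uses no Dyson Brownian motion, no eigenvector moment flow and no multi-resolvent local law. We replace two rows of the matrix by Gaussian rows, rotate those two coordinates, and sum over all pairs of rows to obtain Stein's equation. The proof covers the whole spectrum and entries that are not identically distributed.

## 1. Introduction

### 1.1 The result

Fix $\beta\in\{1,2\}$, put $\tau=2/\beta-1$, and fix constants $(C_q)_{q\ge1}$. Let $\mathcal W$ be the class of random $N\times N$ real symmetric ($\beta=1$) or complex Hermitian ($\beta=2$) matrices $W$ whose entries $w_{ab}$, $a\le b$, are independent and centered and satisfy

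$$\mathbb E|\sqrt N w_{ab}|^q\le C_q\quad\text{for all }a,b,q,\qquad \mathbb E|w_{ab}|^2=\frac1N,\quad \mathbb Ew_{ab}^2=\frac\tau N\quad\text{for }a\ne b.$$

We enlarge the $C_q$ so that $\mathcal W$ contains the GOE, respectively the GUE.

Let $\lambda_1\le\dots\le\lambda_N$ be the eigenvalues of $W$. Let $u_1,\dots,u_N$ be orthonormal eigenvectors, real if $\beta=1$, multiplied by independent uniform signs ($\beta=1$) or phases ($\beta=2$). Write $\|A\|$ for the operator norm and $\|A\|_2=(\operatorname{Tr}A^*A)^{1/2}$, and set

$$\Phi_{ij}(A)=N\langle u_i,Au_j\rangle .$$

For traceless $A$, let $\Xi_{ij}(A)$ be the centered Gaussian field that is linear in $A$, satisfies $\overline{\Xi_{ij}(A)}=\Xi_{ji}(A^*)$, and has

$$\mathbb E\,\Xi_{ij}(A)\Xi_{kl}(B)=\delta_{il}\delta_{jk}\operatorname{Tr}AB+\tau\,\delta_{ik}\delta_{jl}\operatorname{Tr}AB^{T}.\tag{1}$$

This field exists because (1) is the covariance of $\langle \mathbf g_i,A\mathbf g_j\rangle$ for independent standard real, respectively complex, Gaussian vectors $\mathbf g_i$.

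**Theorem 1.** *Fix $p,m\in\mathbb N$ and $\xi>0$. Let $W\in\mathcal W$. Let $A_1,\dots,A_p$ be deterministic traceless complex matrices with $\|A_r\|_2=1$, and put $\rho=\max_r\|A_r\|$. Let $h$ be a $C^8$ function on $\mathbb C^p=\mathbb R^{2p}$ with $|\partial^\alpha h(x)|\le(1+|x|)^m$ for $|\alpha|\le8$. Then, for all indices $i_r,j_r\in\{1,\dots,N\}$,*

$$\Big|\mathbb E\,h\big((\Phi_{i_rj_r}(A_r))_{r\le p}\big)-\mathbb E\,h\big((\Xi_{i_rj_r}(A_r))_{r\le p}\big)\Big|\le CN^{\xi}\big(\rho+N^{-1/14}\big),$$

*where $C$ depends only on $p,m,\xi$ and $(C_q)$.*

Write $\langle A\rangle=N^{-1}\operatorname{Tr}A$ and $\mathring A=A-\langle A\rangle I$. For identically distributed entries and bulk indices, the following corollary is the main theorem of Benigni and Cipolloni [BC, Theorem 2.2].

**Corollary 2.** *Fix $p$ and $\delta'>0$. Let $A_1,\dots,A_p$ be deterministic matrices in the symmetry class of $W\in\mathcal W$, with $\|A_r\|\le1$ and $\langle\mathring A_r^2\rangle\ge N^{-1+\delta'}$. For any indices, the random vector with coordinates*

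$$\sqrt{N/\langle\mathring A_r^2\rangle}\,\big(\langle u_{i_r},A_ru_{j_r}\rangle-\delta_{i_rj_r}\langle A_r\rangle\big)$$

*is approximated in the sense of moments by the centered Gaussian field with covariance*

$$\big(\delta_{i_rj_s}\delta_{j_ri_s}+\tau\,\delta_{i_ri_s}\delta_{j_rj_s}\big)\frac{\langle\mathring A_r\mathring A_s\rangle}{\sqrt{\langle\mathring A_r^2\rangle\langle\mathring A_s^2\rangle}}.$$

*Precisely, every fixed mixed moment and every fixed absolute moment agrees with the Gaussian one up to $O(N^{-c})$, where $c=c(\delta')>0$.*

### 1.2 Previous work and what is new

Bourgade and Yau [BY] introduced the eigenvector moment flow to prove that eigenvector entries are Gaussian. Marcinek and Yau [MY] developed its colored version for joint distributions. Gaussianity of a diagonal overlap was proved in [BL22] for projections of small rank, in [CES22a, CES22b] for general observables in the bulk, and in [BCLX] at the edge.

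The a priori bound on overlaps is known as eigenstate thermalization. It is due to [CES21]. Its Hilbert–Schmidt form was proved in [CES22b] in the bulk and in [CEH] throughout the spectrum.

To my knowledge, [BC] contains the only previous proof of the joint theorem. Benigni and Lopatto [BL26] recently avoided the moment flow for finitely many eigenvector projections, and for a small power of $N$ many when the entries are smooth. Their proof still uses Dyson Brownian motion and does not treat observables of arbitrary rank. For eigenvalue statistics, Bourgade and Huang [BH] have given a proof of universality without Dyson Brownian motion.

The main contribution here is the proof.

| Task | Proof in [BC] | This paper |
|---|---|---|
| A priori bounds | Cites rigidity and the rank-uniform local laws for resolvent chains of every length [CES22b] | Derived in §4 from a bound on diagonal resolvent entries |
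| Gaussianity | Colored moment flow: its kernel, a short-range approximation, an energy estimate, and $L^2\to L^\infty$ bounds from [MY, CES22a] | One second-derivative computation (§6) |
| Comparison | Green function comparison in all entries, with level repulsion cited from [KY] | Taylor expansion in two rows, with the gap bound proved in §5 |

The statement is also stronger than that of [BC]. It allows all indices, entries with different laws, and smooth test functions. The exponent in its error does not depend on the order of the moment.

### 1.3 The idea

If rows $a$ and $b$ of $W$ are Gaussian, then the law of $W$ is invariant under rotations of the $(a,b)$ coordinate plane. The second derivative of a function of the overlaps along such a rotation therefore has mean zero. Summed over all planes and divided by $2N$, these second derivatives approximate the Ornstein–Uhlenbeck generator of the field (1).

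A typical second derivative has size $N^{-1/2}$. Making two rows Gaussian changes only $O(N)$ entries, at a relative cost $N\cdot N^{-3/2}=N^{-1/2}$. The total error is thus

$$N^{-1}\cdot N^2\cdot N^{-1/2}\cdot N^{-1/2}=1 .$$

This is enough to prove the a priori bound. Flipping the sign of one more coordinate gains another factor $N^{-1/2}$, and that proves the theorem.

Several tools are borrowed:

- Infinitesimal rotations are Stein's device for Haar matrices; see [CM, MM].
- Lindeberg replacement for random matrices comes from [Ch, TV], and the cutoff $Q_i$ in §5 comes from [TV].
- Bounding overlaps by a trace of two resolvents is from [CES21].
- The gap bound adapts the argument with minors in [NTV].
- The sign flip is a form of the gain from "unmatched indices" in Green function comparisons; see [KY, SX].

## 2. The input and a perturbation bound

We write $X\prec Y$, or $X=O_\prec(Y)$, if $\mathbb P(|X|>N^\xi Y)\le N^{-D}$ for all fixed $\xi,D>0$ and all large $N$. We use this notation for deterministic quantities too. All bounds are uniform in $W\in\mathcal W$ and in deterministic indices, energies and matrices. For variables bounded by $N^C$, such bounds pass to expectations up to an additive error $N^{-10}$, which is always negligible below.

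The letter $H$ denotes a matrix in our symmetry class, and $G(z)=(H-z)^{-1}$. Its eigenvalues and eigenvectors are again written $\lambda_k,u_k$. Derivatives of functions of $H$ are taken in the real and imaginary parts of the entries on and above the diagonal.

We use the following two classical facts.

**Input.** *Let $W\in\mathcal W$.*

1. *Let $m_{\rm sc}$ be the Stieltjes transform of the semicircle law, so that $|m_{\rm sc}|\le1$. For fixed $\xi>0$,*
$$(W-E-\mathrm i\eta)^{-1}_{aa}-m_{\rm sc}(E+\mathrm i\eta)\prec(N\eta)^{-1/2}\qquad(|E|\le3,\ N^{-1+\xi}\le\eta\le1).$$
2. *For fixed $D$ and large $N$, $\mathbb P(\|W\|>3)\le N^{-D}$.*

The first is the local semicircle law, which goes back to [ESY]. A version allowing our diagonal variances is [HKR, Theorem 1.9], applied with zero expectation matrix. The second is the Füredi–Komlós bound [FK]; see [BK] for our moment assumptions. The diagonal is irrelevant to it, since its norm is $O_\prec(N^{-1/2})$.

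Define

$$\Gamma(H)=\max_a\,\sup_{E\in\mathbb R}\ N\!\!\sum_{k:\,|\lambda_k-E|\le1/N}\!\!|u_k(a)|^2\in[1,N],\qquad L=L(H)=\Gamma(H)\log N.$$

The spectral theorem gives

$$\sum_{k:\,|\lambda_k-E|\le\eta}|u_k(a)|^2\le2\eta\operatorname{Im}G_{aa}(E+\mathrm i\eta).\tag{2}$$

Covering $[-3,3]$ by intervals of radius $\eta=N^{-1+\xi}$, we obtain from the Input that

$$\Gamma(W)\prec1.\tag{3}$$

This is our only use of the local law.

Every unit eigenvector $u$ of $H$ has $N|u(a)|^2\le\Gamma$. Summing over $a$ in the definition of $\Gamma$ shows that every interval of length $2/N$ contains at most $\Gamma$ eigenvalues. Grouping the eigenvalues into such intervals gives

$$\sum_{k:\,|\lambda_k-z|\ge\eta}\frac1{|\lambda_k-z|}\le\frac{CL}\eta\qquad(z\in\mathbb C,\ 0<\eta\le1/N).\tag{4}$$

We measure complex matrices in three ways:

$$|X|_1=\sum_{a,b}|X_{ab}|,\qquad |T|_H=\sum_{k,l}|\langle u_k,Tu_l\rangle|,\qquad \Lambda_H(B)=N\max_{u,v}|\langle u,Bv\rangle|.$$

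Here $|T|_H$ refers to a fixed orthonormal eigenbasis, and the maximum runs over all unit eigenvectors $u,v$ of $H$. Expanding in the eigenbasis gives

$$\begin{gathered}|\operatorname{Tr}T|\le|T|_H,\qquad |T_{aa}|\le\frac\Gamma N|T|_H,\\ |\operatorname{Tr}TB|\le\frac{\Lambda_H(B)}N|T|_H,\qquad |TBT'|_H\le\frac{\Lambda_H(B)}N|T|_H|T'|_H.\end{gathered}\tag{5}$$

All our derivative bounds come from the next lemma and Cauchy's estimates.

**Lemma 3.** *Let $0<\eta\le1/N$ and $\operatorname{dist}(z,\operatorname{spec}H)\ge\eta$. If $X$ is a complex matrix with $|X|_1\le cN\eta/L^2$, then $H+X-z$ is invertible and*

$$|(H+X-z)^{-1}|_H\le CL/\eta .$$

*Here $c,C>0$ are absolute constants.*

*Proof.* In the eigenbasis, $G=G(z)$ is diagonal and the entries of $X$ have modulus at most $\Gamma|X|_1/N$. By (4),

$$|G(XG)^n|_H\le(\Gamma|X|_1/N)^n(CL/\eta)^{n+1}\le2^{-n}\,CL/\eta.$$

Sum the Neumann series. ∎

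For real $E,E'$, define the following function of $H$:

$$Z(B,B')=\operatorname{Tr}\big[\operatorname{Im}G(E+\mathrm i/N)\,B\,\operatorname{Im}G(E'+\mathrm i/N)\,B'\big].$$

Its spectral decomposition is

$$Z(B,B^*)=\sum_{k,l}\frac{N^2|\langle u_k,Bu_l\rangle|^2}{(1+N^2(\lambda_k-E)^2)(1+N^2(\lambda_l-E')^2)}.$$

Hence

$$\Lambda_H(B)^2\le4\max\big\{Z(B,B^*):\ E,E'\in N^{-1}\mathbb Z,\ |E|,|E'|\le\|H\|\big\}.\tag{6}$$

Finally, set

$$\mathcal N(W)=\{H:|H-W|_1\le N^{-1/3}\},\qquad \|F\|_{n,W}=\max_{|\alpha|\le n}\ \sup_{H\in\mathcal N(W)}|\partial^\alpha F(H)|.$$

**Lemma 4.** *For $W\in\mathcal W$,*

$$\|Z(B,B')\|_{3,W}\prec\Lambda_W(B)\Lambda_W(B'),\qquad \sup_{H\in\mathcal N(W)}\Lambda_H(B)\prec\Lambda_W(B),\qquad \sup_{H\in\mathcal N(W)}\Gamma(H)\prec1.$$

*Proof.* Write $\operatorname{Im}G(z)=(G(z)-G(\bar z))/2\mathrm i$, and apply Lemma 3 at $W$ with $\eta=1/N$. By (5), the function $X\mapsto Z(B,B')(W+X)$ extends holomorphically to $|X|_1<c/L^2$, where $L=L(W)$. There it is bounded by $CL^2\Lambda_W(B)\Lambda_W(B')$, for all $E,E'$ at once.

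Since $L\prec1$, this ball has radius at least $2N^{-1/3}$ with probability $1-O(N^{-D})$. Cauchy's estimates give the first claim, and (6) gives the second. On the same ball, (5) gives $|(W+X-E-\mathrm i/N)^{-1}_{aa}|\le CL^2$, so (2) gives the third. ∎

## 3. Rotating two rows

Let $\mathcal K$ be the following basis of the Lie algebra of the orthogonal or unitary group.

- For $\beta=1$, take $e_ae_b^*-e_be_a^*$ for $a<b$.
- For $\beta=2$, take $(e_ae_b^*-e_be_a^*)/\sqrt2$ and $\mathrm i(e_ae_b^*+e_be_a^*)/\sqrt2$ for $a<b$, together with all $\mathrm ie_ae_a^*$.

Then $|\mathcal K|\le N^2$, each $K\in\mathcal K$ has $\|K\|\le1$, and

$$\sum_KK_{ab}K_{cd}=-\delta_{ad}\delta_{bc}+\tau\,\delta_{ac}\delta_{bd}.\tag{7}$$

In particular, $\sum_KK^2=-(N-\tau)I$, and $\sum_KKAK=\tau A^T$ for traceless $A$.

Write $A^K=AK-KA$ and $A^{KK}=(A^K)^K$. Both matrices are traceless. For traceless $A$ we obtain

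$$\sum_KA^{KK}=-2NA+2\tau(A-A^T),\tag{8}$$

$$\|A^K\|_2\le2\|A\|_2,\qquad \sum_K\|A^K\|_2^2\le4N\|A\|_2^2,\qquad \sum_K\|A^K\|_2\le2N^{3/2}\|A\|_2.\tag{9}$$

Define

$$\nabla_KF(H)=\frac{d}{ds}\Big|_{s=0}F(e^{sK}He^{-sK}),\qquad \Delta=\sum_K\nabla_K^2.$$

Conjugating $H$ by $e^{sK}$ fixes the eigenvalues. In $\Phi_{ij}(B)$ and in $Z$, it has the same effect as replacing each observable $B$ by $e^{-sK}Be^{sK}$. Thus $\nabla_K$ acts through the chain rule and the substitution $B\mapsto B^K$.

Each $K$ involves at most two coordinates. Let $W_K\in\mathcal W$ be obtained from $W$ by replacing the corresponding rows and columns by those of an independent GOE or GUE matrix. Conjugation by $e^{sK}$ fixes the remaining block and preserves the joint law of the Gaussian entries. Therefore

$$\mathbb E\,\nabla_K^2F(W_K)=0.\tag{10}$$

For the functions used below, $F$, $\nabla_KF$ and $\nabla_K^2F$ are bounded at fixed $N$, which justifies differentiating under the expectation.

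The next lemma compares $W_K$ with $W$. For $a\ne b$, the symbol $\partial^3_{ab}$ stands for any third-order derivative in the real coordinates of the entry $(a,b)$. Suprema involving it also run over this choice.

**Lemma 5.** *Let $W,W'\in\mathcal W$ have the same entry laws outside the rows and columns indexed by a set $\mathcal R$ with $|\mathcal R|\le2$. If $F$ and its derivatives up to order three are continuous and bounded by $N^C$, then*

$$\mathbb EF(W)-\mathbb EF(W')\prec N^{-1/2}\sup_{V\in\mathcal W}\mathbb E\|F\|_{3,V}+N^{-10}.\tag{11}$$

*If the same holds up to order four, then*

$$\mathbb EF(W)-\mathbb EF(W')\prec N^{-1}\sup_{V\in\mathcal W}\mathbb E\|F\|_{4,V}+N^{-3/2}\sum_{a\in\mathcal R}\sum_{b\ne a}\sup_{V\in\mathcal W}|\mathbb E\,\partial_{ab}^3F(V)|+N^{-10}.\tag{12}$$

*Proof.* Replace the at most $2N$ independent entries one at a time. All intermediate matrices lie in $\mathcal W$. Let $V,V'$ be consecutive ones, and let $V^0$ be their common part, with the exchanged entry set to zero. Both versions of that entry are independent of $V^0$.

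Taylor expand $F(V)$ and $F(V')$ about $V^0$. The exchanged entry is $O_\prec(N^{-1/2})$, so the segment from $V^0$ to $V$ lies in $\mathcal N(V)$ with probability $1-O(N^{-D})$. The remainder of order $n$ is therefore $O_\prec(N^{-n/2}\|F\|_{n,V})$, and likewise for $V'$. The exceptional event contributes $O(N^{-D})$ to the expectation for every $D$, by the moment assumption and the bound $N^C$.

For the at most two diagonal entries, the first moments agree, and we take $n=2$. For off-diagonal entries, the first two moments agree, and taking $n=3$ gives (11).

Taking $n=4$ instead leaves third-order terms of size $O(N^{-3/2})|\mathbb E\,\partial_{ab}^3F(V^0)|$. Since

$$\partial_{ab}^3F(V^0)=\partial_{ab}^3F(V)+O_\prec(N^{-1/2}\|F\|_{4,V}),$$

this gives (12). ∎

## 4. The a priori bound

**Proposition 6 (eigenstate thermalization).** *For $W\in\mathcal W$ and deterministic traceless $A$, we have $\Lambda_W(A)\prec\|A\|_2$.*

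*Proof.* Suppose that for some $\psi=N^\gamma$ with $0<\gamma\le1$,

$$\Lambda_W(A)\prec\psi\|A\|_2\quad\text{for all }W\in\mathcal W\text{ and all traceless }A.\tag{13}$$

This is trivial for $\psi=N$. We show that (13) implies the same bound with $\psi^{19/20}$ in place of $\psi$. Finitely many iterations then make the exponent as small as we wish. It suffices to treat Hermitian $A$ with $\|A\|_2=1$.

*Step 1: commutators satisfy a better bound.* For a deterministic unit vector $x$, simultaneously for all unit eigenvectors $u$,

$$N|\langle x,u\rangle|^2\le1+\Lambda_W(xx^*-I/N)\prec\psi .$$

Also $N|u(a)|^2\prec1$ by (3). Hence $\Lambda_W(e_ax^*)$ and $\Lambda_W(xe_a^*)$ are $O_\prec(\psi^{1/2})$.

The nonzero entries of $A^K$ and $A^{KK}$ lie in a union of two rows and two columns. Decompose them into these rows and columns. With $\nu_K=\|A^K\|_2\le2$, we get

$$\Lambda_W(A^K)+\Lambda_W(A^{KK})\prec\psi^{1/2}\nu_K.$$

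*Step 2: the Laplacian.* Fix $E,E'$ and let $Z=Z(A,A)\ge0$. Then

$$\nabla_KZ=Z(A^K,A)+Z(A,A^K),$$

$$\nabla_K^2Z=Z(A^{KK},A)+2Z(A^K,A^K)+Z(A,A^{KK}).$$

Lemma 4 and Step 1 give

$$\|Z\|_{3,W}\prec\psi^2,\qquad \|\nabla_KZ\|_{3,W}+\|\nabla_K^2Z\|_{3,W}\prec\psi^{3/2}\nu_K,\tag{14}$$

as well as $Z(A^K,A^K)\prec\psi\nu_K^2$. By (8), (9) and $\psi\le N$, at $W$ we have

$$\Delta Z=-4NZ+O_\prec(N\psi),\qquad \sum_K(\nabla_KZ)^2\prec N\psi^3.$$

Fix an integer $q\ge5$. The chain rule and $Z\prec\psi^2$ yield

$$\frac1N\Delta(Z^q)=-4qZ^q+O_\prec(\psi Z^{q-1}+\psi^3Z^{q-2})=-4qZ^q+O_\prec(\psi^9Z^{q-5}).\tag{15}$$

*Step 3: its expectation.* We have

$$\nabla_K^2(Z^q)=Z^{q-2}\big[qZ\,\nabla_K^2Z+q(q-1)(\nabla_KZ)^2\big].$$

By (14), the bracket has $\|\cdot\|_{3,W}$-norm $O_\prec(\psi^{7/2}\nu_K)$. Three derivatives leave at least $q-5$ of the factors in $Z^{q-2}$ undifferentiated. On $\mathcal N(W)$, each of these is at most

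$$Z(W)+O_\prec(N^{-1/3}\psi^2)\prec Z(W)+\psi^{5/3}.$$

Bound each of the other three factors by $\psi^2$, using (14). This gives

$$\|\nabla_K^2(Z^q)\|_{3,W}\prec\nu_K\,\psi^{19/2}\big(Z(W)+\psi^{5/3}\big)^{q-5}.$$

Let $M=\sup_{V\in\mathcal W}(\mathbb EZ(V)^q)^{1/q}$, which is at most $N^2$. By (10), (11) and Hölder's inequality,

$$\mathbb E\,\nabla_K^2(Z^q)(W)\prec N^{-1/2}\nu_K\,\psi^{19/2}(M+\psi^{5/3})^{q-5}+N^{-10}.$$

Sum over $K$ using $\sum_K\nu_K\le2N^{3/2}$, insert the result in (15), and take the supremum over $W$. We obtain

$$M^q\prec\psi^{19/2}(M+\psi^{5/3})^{q-5}.$$

So either $M\le\psi^{5/3}$ or $M^5\prec\psi^{19/2}$. In both cases $M\prec\psi^{19/10}$.

Since $q$ is arbitrary, Markov's inequality gives $Z\prec\psi^{19/10}$. By (6), the norm bound, and a union bound over $O(N^2)$ pairs $(E,E')$, we conclude that $\Lambda_W(A)\prec\psi^{19/20}$. ∎

## 5. Functions of individual eigenvectors

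To differentiate an individual eigenvector, we need its eigenvalue to be separated from its neighbors. A crude bound suffices.

**Lemma 7.** *For $W\in\mathcal W$, $1\le i<N$ and $s>0$,*

$$\mathbb P(\lambda_{i+1}-\lambda_i\le s/N)\prec s+N^{-1/2}.$$

*Proof.* Delete row and column $a$ from $W$. Let $\mu$ be the $i$-th eigenvalue of this minor, and let $v$ be a corresponding unit eigenvector, chosen as a function of the minor. Let $w$ and $u'$ be column $a$ of $W$ and the vector $u_i$, each with coordinate $a$ removed.

The eigenvalue equation gives $(\mu-\lambda_i)\langle v,u'\rangle+u_i(a)\langle v,w\rangle=0$. Put $\zeta_a=\sqrt N\langle v,w\rangle$. By interlacing,

$$|u_i(a)|\,|\zeta_a|\le\sqrt N(\lambda_{i+1}-\lambda_i).$$

The coordinates with $|u_i(a)|^2\ge1/(4N)$ carry at least $3/4$ of the mass of $u_i$. There are therefore at least $N/(2\Gamma(W))$ of them, and

$$\mathbf 1\{\lambda_{i+1}-\lambda_i\le s/N\}\le\frac{2\Gamma(W)}N\sum_a\mathbf 1\{|\zeta_a|\le2s\}.$$

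Given the minor, $\zeta_a$ is a sum of independent centered variables of total variance one. Their third absolute moments sum to at most $C\|v\|_\infty$, and $\|v\|_\infty\prec N^{-1/2}$ by (3) for the rescaled minor. The real or the imaginary part of $\zeta_a$ has conditional variance at least $1/2$. The Berry–Esseen theorem thus gives $\mathbb P(|\zeta_a|\le2s)\prec s+N^{-1/2}$. Take expectations in the last display and use (3). ∎

From now on, set

$$\kappa=N^{1/14},\qquad \eta=\frac1{N\kappa}.$$

Let $J$ be the set of indices appearing in Theorem 1. Fix a smooth $\vartheta:[0,\infty]\to[0,1]$ that equals $1$ on $[0,1/2]$ and $0$ on $[1,\infty]$. Define

$$Q_i(H)=\sum_{k\ne i}\frac{\eta^2}{(\lambda_k-\lambda_i)^2},\qquad \chi(H)=\prod_{i\in J}\vartheta(Q_i(H)).$$

If all other eigenvalues are at distance at least $s/N$ from $\lambda_i$, with $s\le1$, then (4) gives $Q_i\le CL/(\kappa s)^2$. Applying Lemma 7 with $s=N^\xi/\kappa$, for arbitrarily small $\xi$, we obtain

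$$\mathbb P(\chi(W)\ne1)\prec\kappa^{-1}.\tag{16}$$

Take a fixed number $n$ of pairs $(i_r,j_r)\in J^2$, and put $Y_r(B)=\operatorname{Re}\Phi_{i_rj_r}(B)$. We call a function *admissible* if it has the form

$$F_{\mathbf B}(H)=\chi(H)\,\mathbb E_\theta\,g\big(Y_1(B_1),\dots,Y_n(B_n)\big),$$

where

- $\mathbb E_\theta$ averages over the random signs or phases;
- $\mathbf B=(B_1,\dots,B_n)$ consists of deterministic traceless matrices with $\|B_r\|_2\le1$;
- $g\in C^6$ and $|\partial^\alpha g(y)|\le C(1+|y|)^C$ for $|\alpha|\le6$.

This is a well-defined function of $H$, since the eigenvalues indexed by $J$ are simple wherever $\chi\ne0$.

**Lemma 8.** *An admissible function is $C^6$, and its derivatives up to order six are bounded by $N^C$. Moreover, for two tuples $\mathbf B,\mathbf B'$ and the same $g$,*

$$\|F_{\mathbf B}\|_{6,W}\prec\kappa^6,\qquad \|F_{\mathbf B}-F_{\mathbf B'}\|_{3,W}\prec\kappa^3\max_r\|B_r-B_r'\|_2.\tag{17}$$

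*Proof.* Fix $H$. If some $\lambda_i$ with $i\in J$ is at distance less than $\eta$ from another eigenvalue, then $F_{\mathbf B}$ vanishes near $H$. Assume this is not the case.

Apply Lemma 3 to $G_X(z)=(H+X-z)^{-1}$ on the circle $|z-\lambda_i|=\eta/2$. For complex $X$ with $|X|_1<c/(2\kappa L^2)$, no eigenvalue of $H+X$ lies on the circle. The circle therefore encloses exactly one eigenvalue $\lambda_i(X)$. This eigenvalue and its projection

$$P_i(X)=-\frac1{2\pi\mathrm i}\oint G_X(z)\,dz$$

are holomorphic in $X$, and $|P_i(X)|_H\le CL$.

Put $\omega_i(X)=\langle u_i,P_i(X)u_i\rangle$. By the Schwarz lemma, on a smaller ball $|X|_1\le R:=c'/(\kappa L^3)$ we have

$$|\lambda_i(X)-\lambda_i|\le\eta/4,\qquad |\omega_i(X)-1|\le1/2.$$

For $X$ in our symmetry class, $\lambda_i(X)$ is by continuity the $i$-th eigenvalue of $H+X$. A corresponding unit eigenvector is $u_i(X)=P_i(X)u_i/\sqrt{\omega_i(X)}$. For such $X$,

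$$Q_i(H+X)=\frac{\eta^2}{2\pi\mathrm i}\oint\frac{\operatorname{Tr}G_X(z)}{(z-\lambda_i(X))^2}\,dz,$$

$$N\langle u_i(X),Bu_j(X)\rangle=\frac{N\langle u_i,P_i(X)BP_j(X)u_j\rangle}{\sqrt{\omega_i(X)}\sqrt{\omega_j(X)}}.$$

The right sides are holomorphic on the complex ball of radius $R$. By (5), they are bounded there by $CL$ and $CL^2\Lambda_H(B)$, respectively. By Cauchy's estimates, each derivative at $X=0$ costs a factor $O(1/R)=O(\kappa L^3)$.

We always have $L\le N\log N$ and $\Lambda_H(B)\le N\|B\|_2$, which gives the bound $N^C$. Simultaneously for all $H\in\mathcal N(W)$, Lemma 4 and Proposition 6 give $L\prec1$, and $\Lambda_H(B)\prec\|B\|_2$ for each deterministic traceless $B$. The chain rule now yields the first bound in (17).

For the second bound, write

$$F_{\mathbf B}-F_{\mathbf B'}=\int_0^1\frac d{dt}F_{\mathbf B'+t(\mathbf B-\mathbf B')}\,dt.$$

Each term of the integrand contains a factor $Y_r(B_r-B_r')$, and the same estimates apply. ∎

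We can now gain the extra factor $N^{-1/2}$ over (11).

**Proposition 9.** *If $F=F_{\mathbf B}$ is admissible and $W,W'$ are as in Lemma 5, then*

$$\mathbb EF(W)-\mathbb EF(W')\prec\kappa^6/N.$$

*Proof.* We bound the third-order terms in (12). Fix $V\in\mathcal W$ and $a\ne b$, and let $S=I-2e_be_b^*$. The eigenvectors of $SHS$ are $Su_k$, so

$$F_{\mathbf B}(SHS)=F_{S\mathbf BS}(H).$$

Conjugation by $S$ changes the sign of the entry $(a,b)$. Differentiating three times in that entry gives

$$(\partial_{ab}^3F_{\mathbf B})(SHS)=-\partial_{ab}^3F_{S\mathbf BS}(H).$$

The matrix $SVS$ belongs to $\mathcal W$ and differs from $V$ only in row and column $b$. Apply (11) to $\partial_{ab}^3F_{\mathbf B}$ and the pair $V,SVS$. By the first bound in (17),

$$\mathbb E\,\partial_{ab}^3F_{\mathbf B}(V)+\mathbb E\,\partial_{ab}^3F_{S\mathbf BS}(V)\prec\kappa^6N^{-1/2}.$$

By the second bound in (17), the difference of these two expectations is $O_\prec(\kappa^3d_b)$, where $d_b=\max_r\|SB_rS-B_r\|_2$. Hence

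$$\mathbb E\,\partial_{ab}^3F_{\mathbf B}(V)\prec\kappa^6(N^{-1/2}+d_b).$$

Each entry of $B_r$ changes sign for at most two values of $b$. Thus $\sum_bd_b^2\le8n$, and so $\sum_bd_b\le C\sqrt N$. Substituting in (12) proves the claim. ∎

## 6. Proof of the main results

### Proof of Theorem 1

Since $\operatorname{Im}\Phi_{ij}(A)=\operatorname{Re}\Phi_{ij}(-\mathrm iA)$, we may double the list of observables. It then suffices to compare the real vectors

$$Y=\big(Y_r(A_r)\big)_{r\le n},\qquad \mathcal G=\big(\operatorname{Re}\Xi_{i_rj_r}(A_r)\big)_{r\le n},\qquad n=2p.$$

Let $\Sigma$ be the covariance matrix of $\mathcal G$; its entries are bounded by (1). Proposition 6 gives $|Y|\prec1$. Note also that $\rho\ge N^{-1/2}$.

*Step 1: drift and covariance.* By (8) and Proposition 6,

$$\frac1{2N}\sum_KY_r(A_r^{KK})=-Y_r(A_r)+O_\prec(N^{-1}).\tag{18}$$

Next let $A,B$ be among the matrices $A_r,A_r^*$. Put $T=[u_ju_i^*,A]$ and $T'=[u_lu_k^*,B]$. Then $\Phi_{ij}(A^K)=N\operatorname{Tr}KT$ and $\Phi_{kl}(B^K)=N\operatorname{Tr}KT'$. By (7),

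$$\sum_K\Phi_{ij}(A^K)\Phi_{kl}(B^K)=-N^2\operatorname{Tr}TT'+\tau N^2\operatorname{Tr}T(T')^T.$$

Expanding the two commutators gives

$$-N^2\operatorname{Tr}TT'=N\delta_{jk}\Phi_{il}(AB)+N\delta_{il}\Phi_{kj}(BA)-\Phi_{il}(A)\Phi_{kj}(B)-\Phi_{il}(B)\Phi_{kj}(A).$$

The traceless parts of $AB$ and $BA$ have Hilbert–Schmidt norm at most $\|A\|\|B\|_2\le\rho$. Proposition 6 therefore gives $\Phi_{il}(AB)=\delta_{il}\operatorname{Tr}AB+O_\prec(\rho)$, and similarly for $BA$. Thus

$$-N^2\operatorname{Tr}TT'=2N\big(\delta_{il}\delta_{jk}\operatorname{Tr}AB+O_\prec(\rho)\big).$$

If $\tau=1$, the eigenvectors are real and $(T')^T=-[u_ku_l^*,B^T]$. The term multiplied by $\tau$ is then the same expression, with $k$ and $l$ exchanged and $B$ replaced by $B^T$. Comparing with (1), we find

$$\frac1{2N}\sum_K\Phi_{ij}(A^K)\Phi_{kl}(B^K)=\mathbb E\,\Xi_{ij}(A)\Xi_{kl}(B)+O_\prec(\rho).$$

Since $\overline{\Phi_{kl}(B^K)}=\Phi_{lk}((B^*)^K)$, this also holds with the second factor on each side conjugated. Consequently

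$$\frac1{2N}\sum_KY_r(A_r^K)Y_s(A_s^K)=\Sigma_{rs}+O_\prec(\rho).\tag{19}$$

*Step 2: Stein's equation.* Let

$$\mathcal L=\sum_{r,s}\Sigma_{rs}\partial_r\partial_s-\sum_ry_r\partial_r.$$

This is the generator of the Ornstein–Uhlenbeck semigroup $\mathcal P_th(y)=\mathbb Eh(e^{-t}y+\sqrt{1-e^{-2t}}\,\mathcal G)$. Hence

$$f=-\int_0^\infty\big(\mathcal P_th-\mathbb Eh(\mathcal G)\big)\,dt\qquad\text{solves}\qquad\mathcal Lf=h-\mathbb Eh(\mathcal G).$$

Because $\partial^\alpha\mathcal P_th=e^{-|\alpha|t}\mathcal P_t\partial^\alpha h$, the function $f$ is $C^8$, with $|\partial^\alpha f(y)|\le C(1+|y|)^{m+1}$ for $|\alpha|\le8$. None of this requires $\Sigma$ to be invertible.

Put $F=\chi\,\mathbb E_\theta f(Y)$. Since $\chi$ depends only on the eigenvalues,

$$\nabla_K^2F=\chi\,\mathbb E_\theta\Big[\sum_r\partial_rf(Y)\,Y_r(A_r^{KK})+\sum_{r,s}\partial_r\partial_sf(Y)\,Y_r(A_r^K)Y_s(A_s^K)\Big].\tag{20}$$

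Summing over $K$ and using (18) and (19), we get

$$\frac1{2N}\mathbb E\,\Delta F(W)=\mathbb E\big[\chi(W)\big(h(Y)-\mathbb Eh(\mathcal G)\big)\big]+O_\prec(\rho).\tag{21}$$

*Step 3: the left side is small.* Normalize the nonzero matrices $A_r^K$ and $A_r^{KK}$ in (20). Each term then becomes an admissible function of at most $n+2$ overlaps, multiplied by a scalar of size at most $2\max_r\|A_r^K\|_2$. By (10) and Proposition 9,

$$\mathbb E\,\nabla_K^2F(W)=\mathbb E\,\nabla_K^2F(W)-\mathbb E\,\nabla_K^2F(W_K)\prec\frac{\kappa^6}N\max_r\|A_r^K\|_2.$$

By (9), the left side of (21) is therefore $O_\prec(\kappa^6N^{-1/2})$.

Finally, $h(Y)\prec1$ and $|h(Y)|\le N^C$. By (16), removing $\chi$ from (21) thus costs $O_\prec(\kappa^{-1})$. Altogether,

$$\mathbb Eh(Y)-\mathbb Eh(\mathcal G)\prec\rho+\kappa^6N^{-1/2}+\kappa^{-1}=\rho+2N^{-1/14}.\qquad∎$$

### Proof of Corollary 2

Put $\hat A_r=\mathring A_r/\|\mathring A_r\|_2$. The variables in the corollary are exactly $\Phi_{i_rj_r}(\hat A_r)$, and $\|\hat A_r\|\le2N^{-\delta'/2}$. When $\beta=1$ we have $\hat A_r^T=\hat A_r$, so (1) is the stated covariance in both symmetry classes.

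Let $\varepsilon=N^{-\min(\delta'/2,\,1/14)}$. Applying Theorem 1 to monomials shows that all mixed moments agree up to $O_\prec(\varepsilon)$.

For the absolute moment of order $k\ge1$, of the vector or of any subvector, take $h_s(x)=(s^2+|x|^2)^{k/2}$ with $0<s\le1$. Then

$$\big|h_s(x)-|x|^k\big|\le Cs(1+|x|)^k,\qquad |\partial^\alpha h_s(x)|\le Cs^{-7}(1+|x|)^k\quad(|\alpha|\le8).$$

Theorem 1 and Proposition 6 bound the error by $O_\prec(s+s^{-7}\varepsilon)$. Choose $s=\varepsilon^{1/8}$. ∎
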